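\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Universal optimality of seven lines]{A computer-free proof that the rhombic dodecahedron code is universally optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohn and Woo proved that the three axes and four diagonals of a cube form a universally optimal configuration in $\R\mathbb{P}^2$. Their proof uses three-point semidefinite programming bounds and large computer-generated certificates. We prove the full theorem, including both uniqueness statements, by elementary inequalities that can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Consider seven distinct lines through the origin of $\R^3$, spanned by unit vectors $u_1,\dots,u_7$. The squared chordal distance between two of them is $1-\langle u_i,u_j\rangle^2$. Their \emph{$f$-energy} is $\sum_{i<j}f(1-\langle u_i,u_j\rangle^2)$. A smooth function $f$ on $(0,1]$ is \emph{completely monotonic} if $(-1)^kf^{(k)}\ge0$ for all $k\ge0$.

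The \emph{rhombic dodecahedron code} $\RD$ consists of the three coordinate axes and the four lines through $(\pm1,\pm1,\pm1)$. We identify configurations that differ by an orthogonal transformation.

\begin{theorem}[Cohn and Woo {\cite[Theorem 1]{CW}}]\label{main}
For every completely monotonic $f$, the code $\RD$ minimizes the $f$-energy among all configurations of seven lines in $\R^3$. It is the unique minimizer unless $f$ is linear. It is also the unique configuration of seven lines that maximizes the minimal distance.
\end{theorem}

\subsection*{Previous results}
Conway, Hardin and Sloane \cite{CHS} showed that $\RD$ maximizes the minimal distance, by embedding $\R\mathbb{P}^2$ in $S^4$ and applying Rankin's bound \cite{R}. Through the same embedding, the theorem of Dragnev and Musin \cite{DM} on $d+2$ points in $S^{d-1}$ covers the single potential $f(t)=-\log t$.

The only proof of Theorem~\ref{main} that I know of is the original one. It develops three-point bounds for energy and uses Hermite interpolation to reduce to five potentials. For each of these it finds, by numerical optimization and rounding, a rational certificate that includes a $120\times120$ positive semidefinite matrix. The certificates are then verified by computer.

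\subsection*{What is new}
We give a proof with no semidefinite programming, no three-point kernels and no computer calculation. The seven projections $u_iu_i^T$ are linearly dependent, and the signs of a dependence split the lines into a triple and a quadruple. These play the roles of the axes and the diagonals, and we estimate the energy within and between the two groups.

This way of splitting a point set is Radon's, and it is a standard route to Rankin's bound. The embedding is taken from \cite{CHS}. Bounding energy by positive semidefiniteness goes back to Delsarte and Yudin \cite{D,Y}. The new ingredients are the sharp estimates in Sections~\ref{s2}--\ref{s4}. Besides classical inequalities, we quote only Bernstein's theorem on absolutely monotonic functions and the positive definiteness of one Legendre polynomial.

\subsection*{Reduction to power sums}
Write $x_+=\max(x,0)$, and put
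\[
r_{ij}=3\langle u_i,u_j\rangle^2,\qquad E_k=\sum_{i<j}r_{ij}^k .
\]
For $\RD$, twelve of the $21$ numbers $r_{ij}$ equal $1$, six equal $1/3$, and three equal $0$. We prove the following.

\begin{theorem}\label{power}
For any seven distinct lines in $\R^3$ and every integer $k\ge1$,
\[
E_k\ge 12+6\cdot3^{-k}.
\]
If equality holds for some $k\ge2$, or if $r_{ij}\le1$ for all $i<j$, then the lines form $\RD$.
\end{theorem}

By Bernstein's theorem \cite[Chapter IV]{W}, a completely monotonic $f$ has an expansion $f(1-s)=\sum_{k\ge0}f_ks^k$ on $[0,1)$ with all $f_k\ge0$. The $f$-energy is therefore $21f_0+\sum_{k\ge1}f_k3^{-k}E_k$. If $f$ is not linear, then $f_k>0$ for some $k\ge2$. So Theorem~\ref{power} implies Theorem~\ref{main}.

\section{The partition, and the case $k=1$}

Let $P_i=u_iu_i^T$, so that $r_{ij}=3\tr(P_iP_j)$.

\begin{lemma}\label{radon}
There are a partition $\{1,\dots,7\}=I\cup J$ with $|I|=3$ and $|J|=4$, and probability vectors $(a_i)_{i\in I}$ and $(b_j)_{j\in J}$, such that
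\begin{equation}\label{dep}
\sum_{i\in I}a_iP_i=\sum_{j\in J}b_jP_j .
\end{equation}
\end{lemma}

\begin{proof}
Symmetric $3\times3$ matrices form a space of dimension $6$. Choose a nontrivial relation $\sum\alpha_iP_i=0$ of minimal support. Taking traces gives $\sum\alpha_i=0$, so both signs occur.

Suppose one sign occurs at most twice. Then $\sum_{\alpha_i>0}\alpha_iP_i=\sum_{\alpha_j<0}|\alpha_j|P_j$ is singular, and its kernel is orthogonal to every $u_i$ in the support. The corresponding $P_i$ then lie in a space of dimension $3$, so the support has at most four elements.

Thus, in all cases, one sign occurs at most three times and the other at most four times. Distribute the indices with $\alpha_i=0$ to obtain $I$ and $J$, and rescale.
\end{proof}

Fix such a partition. The $21$ pairs consist of three \emph{$I$-pairs}, six \emph{$J$-pairs} and twelve \emph{cross pairs}. Put $\alpha_i=a_i$ on $I$ and $\alpha_j=-b_j$ on $J$, and let
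\[
A=\sum_{i\in I} a_i^2\in[\tfrac13,1],\qquad B=\sum_{j\in J} b_j^2\in[\tfrac14,1].
\]

\begin{lemma}\label{rigid}
If $r_{ij}=1$ for all cross pairs, then the lines form $\RD$.
\end{lemma}

\begin{proof}
Let $S$ be the matrix in \eqref{dep}. Computing $3\tr S^2$ in two ways gives
\[
1=\sum_{\text{cross}}a_ib_jr_{ij}=3A+2\sum_{I\text{-pairs}}a_ia_jr_{ij}.
\]
Hence every $a_i$ equals $1/3$, and $(u_i)_{i\in I}$ is an orthonormal basis. In this basis each $u_j$ with $j\in J$ has coordinates $\pm1/\sqrt3$. Since the lines are distinct, all four diagonals occur.
\end{proof}

\begin{lemma}\label{linear}
Let $p,q,\tau\in\R$. Put $\eta_i=p$ on $I$, $\eta_j=q$ on $J$, and $w_{ij}=\eta_i\eta_j-\tau\alpha_i\alpha_j$. Then
\[
\sum_{i<j}w_{ij}r_{ij}\ \ge\ L:=12pq+2q^2+\tfrac32\tau(A+B).
\]
\end{lemma}

\begin{proof}
The matrix $G=(r_{ij}-1)$ is the Gram matrix of the matrices $\sqrt3\,(P_i-\Id/3)$. It is positive semidefinite, its diagonal entries are $2$, and $G\alpha=0$. Hence $\sum_{i,j}w_{ij}G_{ij}=\eta^TG\eta\ge0$. This says that $\sum_{i<j}w_{ij}r_{ij}\ge\sum_{i<j}w_{ij}-\sum_iw_{ii}$, and the right side equals $L$.
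\end{proof}

Taking $(p,q,\tau)=(1,1,0)$ and $(0,1,0)$ gives
\begin{equation}\label{one}
E_1\ge14,\qquad \sum_{J\text{-pairs}}r_{ij}\ge2 .
\end{equation}
This settles $k=1$. For $k=2$ and $k=3$ we bound $r_{ij}^k$ from below by a line of slope $kw_{ij}$. The parameters are chosen so that these bounds are exact for $\RD$, where $a$ and $b$ are uniform.

\section{The case $k=2$}\label{s2}

We first show that
\begin{equation}\label{schur}
12\sum_{j\in J} b_j^4\ge7B^2-B .
\end{equation}
Schur's inequality states that, for $x,y,z\ge0$,
\[
x^4+y^4+z^4+xyz(x+y+z)\ge xy(x^2+y^2)+yz(y^2+z^2)+zx(z^2+x^2).
\]
Let $m_4,m_{31},m_{22},m_{211}$ be the monomial symmetric polynomials in the $b_j$. Summing Schur's inequality over the four triples gives $3m_4+m_{211}\ge2m_{31}$. Also $m_{31}\ge2m_{22}$, by AM--GM. Therefore
\[
12m_4+B\Big(\sum b_j\Big)^2-7B^2=2(3m_4+m_{211}+m_{31}-6m_{22})\ge0,
\]
which is \eqref{schur}.

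Let $T=A+B$ and $Q=\sum\alpha_i^4$. Apply Lemma~\ref{linear} with
\[
p=\frac{12}{\sqrt{264}},\qquad q=\frac{13}{\sqrt{264}},\qquad \tau=\frac{63}{22\,T}.
\]
Since $r^2\ge2wr-w^2$, we have $E_2\ge2L-\sum_{i<j}w_{ij}^2$. Here
\[
\sum_{i<j}w_{ij}^2=3p^4+12p^2q^2+6q^4-\tau\big((p-q)^2-p^2A-q^2B\big)+\tfrac12\tau^2(T^2-Q).
\]
Substituting the parameters gives
\[
E_2\ge\frac{38}3+\frac{21\,\Delta}{1936\,T^2},\qquad\text{where }\ \Delta=(1+25A)T+378Q-\tfrac{149}2T^2 .
\]
(To check the constant term, take $a$ and $b$ uniform. Then $\Delta=0$, and $w_{ij}$ equals $0$, $\frac13$, $1$ on $I$-pairs, $J$-pairs and cross pairs, so $L=\sum w_{ij}^2=38/3$.)

By Cauchy--Schwarz and \eqref{schur}, $Q\ge A^2/3+(7B^2-B)/12$. Writing $A=\frac13+x$ and $B=\frac14+y$ with $x,y\ge0$, we get
\[
\Delta\ge21x+\tfrac76y+\big(\tfrac{153}2x^2-124xy+146y^2\big).
\]
The quadratic form is positive definite, so $E_2\ge38/3$.

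Equality forces $a$ and $b$ to be uniform and $r_{ij}=w_{ij}$ for all $i<j$. Then Lemma~\ref{rigid} shows that the lines form $\RD$.

\section{The case $k=3$}\label{s3}

For $r\ge0$ and real $w$, AM--GM gives $r^3\ge3wr-2w_+^{3/2}$. Hence, in the notation of Lemma~\ref{linear},
\begin{equation}\label{young}
E_3\ge3L-2\sum_{i<j}(w_{ij})_+^{3/2}.
\end{equation}
The next two lemmas bound the contributions of the $J$-pairs and the $I$-pairs to this sum.

\begin{lemma}\label{four}
If $y_1,\dots,y_4\ge0$ and $\sum y_i^2=\frac32$, then
\[
\sum_{i<j}\big(\tfrac{35}{72}-y_iy_j\big)_+^{3/2}\le\tfrac29+\tfrac{43}{40}\Big(\tfrac94-\sum_{i<j}y_iy_j\Big).
\]
\end{lemma}

\begin{proof}
Let $F(z)=(\frac{35}{72}-z)_+^{3/2}$. The function $\Psi(z)=F(z)+\frac{43}{40}z-\frac23z^2$ is increasing on $[0,\frac34]$. This is clear for $z\ge\frac{35}{72}$. For $z=\frac{35}{72}-s^2$ with $s\ge0$, we have
\[
\Psi'(z)=\tfrac43\big(s-\tfrac9{16}\big)^2+\big(\tfrac{43}{40}-\tfrac{35}{54}-\tfrac{27}{64}\big)>0 .
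\]

Put $m_{ij}=(y_i^2+y_j^2)/2$ and $h_i=y_i^2-\frac38$. Then $y_iy_j\le m_{ij}\le\frac34$ and $\sum h_i=0$. Also
\[
\sum_{i<j}m_{ij}=\tfrac94,\qquad
\sum_{i<j}(m_{ij}^2-y_i^2y_j^2)=\sum_i h_i^2=2\sum_{i<j}(m_{ij}-\tfrac38)^2 .
\]
Since $\Psi(y_iy_j)\le\Psi(m_{ij})$, it suffices to show that
\[
\sum_{i<j}F(m_{ij})\le\tfrac29+\tfrac43\sum_{i<j}(m_{ij}-\tfrac38)^2.
\]
On two complementary pairs, $m_{ij}$ takes the values $\frac38\pm\frac t9$ for some $t\ge0$. So it is enough to prove
\[
(1+t)^{3/2}+(1-t)_+^{3/2}\le2+\tfrac89t^2 .
\]
For $t\le1$, the left side is a power series in $t^2$ with nonnegative coefficients. It is therefore at most $2+(2\sqrt2-2)t^2$, and $2\sqrt2-2<\frac89$. For $t\ge1$, use $\sqrt{1+t}\le\frac34+\frac{1+t}3$. The claim then reduces to $20t^2-51t+33\ge0$, and this quadratic has negative discriminant.
\end{proof}

\begin{lemma}\label{three}
If $x_1,x_2,x_3\ge0$ and $\sum x_i=3$, then
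\[
\sum_{i<j}\big(\tfrac{27}{28}-x_ix_j\big)_+^{3/2}\le\tfrac74\sum_i(x_i-1)^2 .
\]
\end{lemma}

\begin{proof}
Assume $x_1\ge x_2\ge x_3$. Put $h_i=x_i-1$ and $z_{ij}=(1-x_ix_j)_+$. For $z\ge\frac1{28}$, AM--GM gives $(z/4)^4\ge(z-\frac1{28})^3/(27\cdot28)$. Hence $(z-\frac1{28})_+^{3/2}\le\frac74z^2$, and the lemma holds whenever $\sum z_{ij}^2\le\sum h_i^2$.

If $h_2\le0$, this condition holds because $z_{12}\le|h_2|$, $z_{13}\le|h_3|$ and $z_{23}\le h_1$.

If $h_2\ge0$, put $n=h_1+h_2=1-x_3\le1$ and $g=h_1^2+h_2^2\ge n^2/2$. Then $z_{12}=0$, and $z_{i3}=n-(1-n)h_i\le n$ for $i=1,2$. Thus
\[
\sum h_i^2-\sum z_{ij}^2=n^2-2n^3+(2n-n^2)g\ge n^2\big(1-n-\tfrac12n^2\big),
\]
which is nonnegative for $n\le\frac23$. For $n\ge\frac23$, the left side of the lemma is at most $2n^{3/2}\le\sqrt6\,n^2\le\frac74\cdot\frac32n^2\le\frac74\sum h_i^2$.
\end{proof}

Now put
\[
e=3A-1\in[0,2],\qquad\beta=4B\ge1,\qquad v=\max(1/\beta,\,4/5).
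\]
Take $p=\sqrt{18/35}$, $q=\sqrt{35/72}$ and $\tau=6v$. Then $pq=\frac12$ and
\[
L=\tfrac{251}{36}+9v(A+B).
\]

\emph{Cross pairs.} Here $w_{ij}=\frac12+6va_ib_j\ge\frac12$. For $w=s^2$ with $s\ge1/\sqrt2$,
\[
1+\tfrac32(w-1)+\tfrac5{12}(w-1)^2-w^{3/2}=\tfrac1{12}(s-1)^2(5s^2-2s-1)\ge0 .
\]
Over the cross pairs, $\sum(w_{ij}-1)=6v-6$ and $\sum(w_{ij}-1)^2=36v^2AB-6v+3$. Therefore
\[
\sum_{\text{cross}}w_{ij}^{3/2}\le\tfrac{17}4+\tfrac{13}2v+15v^2AB .
\]

\emph{$J$-pairs.} With $y_j=\sqrt{6/\beta}\;b_j$ we have $w_{ij}\le\frac{35}{72}-y_iy_j$ and $\sum_{i<j}y_iy_j=3/\beta-\frac34$. Lemma~\ref{four} gives
\[
\sum_{J\text{-pairs}}(w_{ij})_+^{3/2}\le\tfrac29+\tfrac{129}{40}(1-1/\beta).
\]

\emph{$I$-pairs.} With $x_i=3a_i$ we have $w_{ij}\le\frac8{15}(\frac{27}{28}-x_ix_j)$, because $v\ge\frac45$. Since $(8/15)^{3/2}<0.39$, Lemma~\ref{three} gives
\[
\sum_{I\text{-pairs}}(w_{ij})_+^{3/2}\le0.39\cdot\tfrac74\cdot3e\le2.05\,e .
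\]

Inserting these three bounds in \eqref{young} yields
\begin{equation}\label{cubic}
E_3-\tfrac{110}9\ge-\tfrac14-4v+\big(\tfrac{27}4v-\tfrac52v^2\big)\beta-6.45\big(1-\tfrac1\beta\big)+\big(9v-\tfrac52v^2\beta-4.1\big)e .
\end{equation}

If $\beta\le\frac54$, then $v=1/\beta$, and the right side of \eqref{cubic} equals
\[
0.05(1-v)+(6.5v-4.1)e .
\]
This is nonnegative, and it vanishes only when $v=1$ and $e=0$.

If $\beta\ge\frac54$, then $v=\frac45$. The right side is affine in $e$, and at $e=0$ and $e=2$ it equals
\[
3.8\beta+\frac{6.45}\beta-9.9\qquad\text{and}\qquad0.6\beta+\frac{6.45}\beta-3.7 .
\]
Both are positive by AM--GM, since $3.8\cdot6.45=24.51>4.95^2$ and $0.6\cdot6.45=3.87>1.85^2$.

Thus $E_3\ge110/9$. If equality holds, then $a$ and $b$ are uniform and $w_{ij}=1$ on the cross pairs. Equality in $r^3\ge3r-2$ then gives $r_{ij}=1$ on these pairs, and Lemma~\ref{rigid} shows that the lines form $\RD$.

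\section{A bound for the cross pairs}\label{s4}

The remaining cases will follow from one inequality.

\begin{proposition}\label{cross}
For $j\in J$ let $M_j=\big(\frac13\sum_{i\in I}r_{ij}^4\big)^{1/4}$. Then
\[
\sum_{j\in J}\max\big(M_j,\tfrac34\big)^4\ge4 .
\]
\end{proposition}

The proof uses two lemmas about real numbers.

\begin{lemma}\label{harm}
If three positive numbers $d_l$ have mean $D$, minimum $m$, variance $W=\frac13\sum(d_l-D)^2$ and harmonic mean $H$, then $D-H\le2W/(D+m)$.
\end{lemma}

\begin{proof}
We may assume that $n=D-m>0$. Cauchy--Schwarz, applied to the averages of $(d_l-m)/d_l$ and $(d_l-m)d_l$, gives $(1-m/H)(W+Dn)\ge n^2$. This rearranges to $D-H\le W/(m+W/n)$. One deviation from the mean is $-n$ and the other two sum to $n$, so $W\ge n^2/2$. Hence $m+W/n\ge(D+m)/2$.
\end{proof}

\begin{lemma}\label{form}
Let $N_1,\dots,N_4\ge\frac34$ satisfy $\sum N_l^4=4$. Let $\bar N$ be their mean, and put $\omega_l=1+\frac32(N_l-\bar N)$, so that $\sum\omega_l=4$. Then for every index $n$ and every $\xi\in\R^4$ with $\sum\xi_l=0$,
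\[
N_n\Big(\xi_n^2+\tfrac14\sum_l\xi_l^2\Big)\le\sum_l\omega_l\xi_l^2 .
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=1-\bar N$, $\mu=\min N_l$ and $V=\frac14\sum(N_l-1)^2$. We first show that
\begin{equation}\label{V}
V\le\varepsilon(\mu+2\varepsilon).
\end{equation}
Averaging the identity $N^4=1+4(N-1)+(N-1)^2(N^2+2N+3)$ gives $\varepsilon\ge\frac{81}{64}V\ge0$. So it suffices to show that $\mu+2\varepsilon\ge\frac{64}{81}$.

Suppose not. Then $\bar N-\mu>\frac{17}{81}+\varepsilon$. Now $V$ is at least the variance of the $N_l$, which is at least $\frac13(\bar N-\mu)^2$. Hence
\[
\varepsilon\ge\tfrac{27}{64}\big(\tfrac{17}{81}+\varepsilon\big)^2>0.018+\tfrac16\varepsilon .
\]
This gives $\varepsilon>0.021$, so $\mu+2\varepsilon>0.792>\frac{64}{81}$, a contradiction. This proves \eqref{V}.

By symmetry take $n=4$, and put $\nu=N_4-\bar N$. For $l\le3$ let $d_l=\omega_l-N_4/4$, and note that $d_l\ge\frac58-\frac{\sqrt2}4>0$. In the notation of Lemma~\ref{harm},
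\[
D=\tfrac34+\tfrac14\varepsilon-\tfrac34\nu,\qquad
D+m\ge\tfrac32\mu+2\varepsilon-\nu,\qquad
W=3(V-\varepsilon^2)-\nu^2 .
\]
By \eqref{V}, $2\varepsilon(D+m)-W\ge(\varepsilon-\nu)^2\ge0$. Lemma~\ref{harm} therefore gives
\[
H\ge D-4\varepsilon=3\big(\tfrac54N_4-\omega_4\big).
\]
Finally, by Cauchy--Schwarz,
\[
\sum_{l\le3}d_l\xi_l^2\ge\tfrac H3(\xi_1+\xi_2+\xi_3)^2\ge\big(\tfrac54N_4-\omega_4\big)\xi_4^2 ,
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cross}]
Let $X$ be the $3\times4$ matrix with columns $\sqrt{a_i}\,u_i$ $(i\in I)$ and $0$. Let $Y$ have columns $\sqrt{b_j}\,u_j$ $(j\in J)$. By \eqref{dep}, $XX^T=YY^T$, so $Y=XO$ for an orthogonal $4\times4$ matrix $O$. Put $t_{ij}=\sqrt{a_i}\,O_{ij}$ and $t_j=(t_{ij})_{i\in I}\in\R^3$. Then
\begin{equation}\label{t}
\sqrt{b_j}\,u_j=\sum_{i\in I}t_{ij}u_i,\qquad\sum_{j\in J}t_jt_j^T=\operatorname{diag}(a).
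\end{equation}
Take the inner product of the first equation with $u_j$. H\"older's inequality, the interpolation inequality $\|t\|_{8/7}\le\|t\|_1^{3/4}\|t\|_2^{1/4}$, and weighted AM--GM give in turn
\begin{equation}\label{holder}
\begin{split}
b_j\le3^{-3/4}M_j\|t_j\|_{8/7}^2
&\le M_j\big(\tfrac13\|t_j\|_1^2\big)^{3/4}\big(\|t_j\|_2^2\big)^{1/4}\\
&\le\tfrac14M_j\big(\|t_j\|_1^2+\|t_j\|_2^2\big).
\end{split}
\end{equation}

Let $\sigma_1,\dots,\sigma_4$ be the vectors in $\{\pm1\}^3$ whose coordinates have product $1$. They satisfy $\sum\sigma_l=0$ and $\sum\sigma_l\sigma_l^T=4\,\Id$. Put $\xi_{jl}=\langle t_j,\sigma_l\rangle$. These two identities and \eqref{t} give
\[
\sum_l\xi_{jl}=0,\qquad\sum_l\xi_{jl}^2=4\|t_j\|_2^2,\qquad\sum_{j\in J}\xi_{jl}^2=\sum_{i\in I} a_i=1 .
\]
Every sign vector is $\pm\sigma_l$ for some $l$. So for each $j$ we can choose $l(j)$ with $\|t_j\|_1=|\xi_{j,l(j)}|$.

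Suppose the proposition fails. Let $N_l$ be the largest of $\frac34$ and the numbers $M_j$ with $l(j)=l$. Match each $l$ that is used with a $j$ that maximizes $M_j$ subject to $l(j)=l$, and match the unused $l$ with the remaining $j$. This shows that
\[
\sum_l N_l^4\le\sum_j\max(M_j,\tfrac34)^4<4.
\]
Multiply the $N_l$ by a common factor greater than $1$ to make $\sum N_l^4=4$. Now $M_j<N_{l(j)}$ for all $j$, so \eqref{holder} and Lemma~\ref{form} give
\[
1=\sum_jb_j<\frac14\sum_jN_{l(j)}\Big(\xi_{j,l(j)}^2+\frac14\sum_l\xi_{jl}^2\Big)
\le\frac14\sum_l\omega_l\sum_j\xi_{jl}^2=1,
\]
a contradiction.
\end{proof}

\section{The cases $k\ge4$, and the optimal code}

Suppose that $r_{ij}\le1$ for all $i<j$. Then Proposition~\ref{cross} forces every $M_j$ to equal $1$. So $r_{ij}=1$ on all cross pairs, and the lines form $\RD$ by Lemma~\ref{rigid}.

It remains to bound $E_k$ for $k\ge4$. There are two cases.

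\subsection*{Case 1: $M_j\ge\frac34$ for all $j$}
Proposition~\ref{cross} says that $\sum_{\text{cross}}r_{ij}^4\ge12$. By the power mean inequality and \eqref{one},
\[
\sum_{\text{cross}}r_{ij}^k\ge12,\qquad\sum_{J\text{-pairs}}r_{ij}^k\ge6\cdot3^{-k}.
\]
This proves the bound.

If equality holds, then $r_{ij}=0$ on the $I$-pairs, so $(u_i)_{i\in I}$ is an orthonormal basis. The twelve cross values then have mean $1$, and so do their $k$th powers. Hence they all equal $1$, and the lines form $\RD$ by Lemma~\ref{rigid}.

\subsection*{Case 2: $M_j<\frac34$ for exactly $n\ge1$ indices $j$}
We show that the inequality is strict. Let $c\ge(\frac34)^4=\frac{81}{256}$. Keeping only the cross pairs at the other $4-n$ indices and using Proposition~\ref{cross}, we get
\begin{equation}\label{tail}
\sum_{i<j}(r_{ij}^4-c)_+\ge12-\tfrac{243}{256}n-3(4-n)c\ge12-\tfrac{243}{256}-9c>11.05-9c .
\end{equation}

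\emph{The exponent $k=4$.} The polynomial $35t^4-30t^2+3$ is a positive multiple of the fourth Legendre polynomial. By the addition theorem for spherical harmonics (see \cite{S}), its sum over the $49$ values $t=\langle u_i,u_j\rangle$ is nonnegative. This says that $E_2\ge\frac{18}7E_1-\frac{117}5$. Since $E_1\ge14$, it follows that
\[
E_2-2.1E_1\ge-16.8 .
\]
For $r\ge0$ let
\[
\psi(r)=r(r-0.6)^2(r+0.35)=r^4-0.85r^3-0.06(r^2-2.1r).
\]
Then $\psi\ge0$, and
\[
1000\big(\psi(r)-0.4r^4+0.19\big)=(600r^2+350r+40)(r-1)^2-144(r-1)+6 .
\]
The right side is clearly positive for $r\le1$. It is positive for $r\ge1$ because $144^2<4\cdot990\cdot6$. Thus $\psi(r)\ge0.4\,(r^4-0.475)_+$. By \eqref{tail} and Section~\ref{s3},
\begin{align*}
E_4&=\sum_{i<j}\psi(r_{ij})+0.85E_3+0.06(E_2-2.1E_1)\\
&\ge2.71+0.85\cdot\tfrac{110}9-1.008>12.09>12+6\cdot3^{-4}.
\end{align*}

\emph{The exponent $k=5$.} The tangent lines to $z^{5/4}$ at $z=\frac1{16}$ and $z=1$ give
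\[
z^{5/4}\ge\tfrac58z-\tfrac1{128}+\tfrac58\big(z-\tfrac{31}{80}\big)_+ .
\]
Put $z=r_{ij}^4$, and use $E_4\ge12$ and \eqref{tail}. This gives
\[
E_5\ge\tfrac58\cdot12-\tfrac{21}{128}+\tfrac58\big(11.05-9\cdot\tfrac{31}{80}\big)=12.0625>12+6\cdot3^{-5}.
\]

\emph{The exponents $k\ge6$.} The tangent line at $z=1$ gives $z^{k/4}\ge\frac k4(z-c)_+$, where $c=1-\frac4k\ge\frac13$. By \eqref{tail},
\[
E_k\ge9+2.05\cdot\tfrac k4\ge12.075>12+6\cdot3^{-k}.
\]

This completes the proof of Theorem~\ref{power}, and hence of Theorem~\ref{main}. \qed

\begin{thebibliography}{9}

\bibitem{CW} H.~Cohn and J.~Woo, \emph{Three-point bounds for energy minimization}, J. Amer. Math. Soc. \textbf{25} (2012), 929--958; arXiv:1103.0485.

\bibitem{CHS} J.~H. Conway, R.~H. Hardin and N.~J.~A. Sloane, \emph{Packing lines, planes, etc.: packings in Grassmannian spaces}, Experiment. Math. \textbf{5} (1996), 139--159.

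\bibitem{D} P.~Delsarte, \emph{Bounds for unrestricted codes, by linear programming}, Philips Res. Rep. \textbf{27} (1972), 272--289.

\bibitem{DM} P.~D. Dragnev and O.~R. Musin, \emph{Log-optimal $(d+2)$-configurations in $d$-dimensions}, arXiv:1909.09909.

\bibitem{R} R.~A. Rankin, \emph{The closest packing of spherical caps in $n$ dimensions}, Proc. Glasgow Math. Assoc. \textbf{2} (1955), 139--144.

\bibitem{S} I.~J. Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. \textbf{9} (1942), 96--108.

\bibitem{W} D.~V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\bibitem{Y} V.~A. Yudin, \emph{The minimum of potential energy of a system of point charges}, Discrete Math. Appl. \textbf{3} (1993), 75--81.

\end{thebibliography}

\end{document}
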